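\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Special Linear Forms on Complete Intersections]{Special Linear Forms and the Lefschetz Conjecture for Artinian Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

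\begin{abstract}
It is conjectured that every graded Artinian complete intersection in characteristic zero has the strong Lefschetz property, that is, that no higher Hessian determinant of its Macaulay dual generator vanishes identically. We show that this statement about a general linear form governs all special linear forms. A family of non-Lefschetz linear forms on one complete intersection, of any codimension, can be turned into a general linear form on another. It follows that the conjecture is equivalent to a bound on the dimension of every non-Lefschetz locus. For generators of a common degree $d$, the bound is optimal up to a term independent of $d$. We prove the optimal bound unconditionally for all powers of linear forms moving in a curve, and for first and second powers of linear forms moving in a surface. These results extend the strong Lefschetz property in codimension two, and the weak Lefschetz property in codimension three, to families of linear forms in any number of variables. They also strengthen a recent theorem of Boij, Migliore, Mir\'o-Roig and Nagel. The conjecture itself is not settled here.
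\end{abstract}

\maketitle

\section{Introduction}

In \cite{MMMSW}, Macias Marques, McDaniel, Seceleanu and Watanabe describe the Hodge-Riemann relations on Artinian Gorenstein algebras of codimension two through the signs of higher Hessian determinants. Every such algebra is a complete intersection, and none of these determinants is identically zero. In more variables, even this nonvanishing is unknown for complete intersections. It is equivalent to the strong Lefschetz property, and we call the assertion that it always holds in characteristic zero the \emph{Lefschetz conjecture}.

The conjecture goes back, at least in its weak form, to Reid, Roberts and Roitman \cite{RRR}. It is true for monomial, and hence for general, complete intersections \cite{S,W,RRR}, and in codimension two \cite{I,HMNW}. In codimension three, a general linear form has maximal rank \cite{HMNW}, and so does its square \cite{Mar}. For generators of a common degree $d$ in four or more variables, Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN2,BMMN3} proved that a general linear form is injective from degree $i-1$ to degree $i$ when $i\le (3d-1)/2$. The locus of linear forms that are not Lefschetz was studied in \cite{BMMN1}, mainly for monomial and general complete intersections. In this paper we study such loci for arbitrary complete intersections.

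Let $\kk$ be an algebraically closed field of characteristic zero, let $R=\kk[x_1,\ldots,x_n]$, and let $A=R/I$, where $I$ is generated by a regular sequence of forms $f_1,\ldots,f_n$ of degrees $2\le d_1\le\cdots\le d_n$. Set
\[
s_r=(d_1-1)+\cdots+(d_r-1),
\]
so that $s=s_n$ is the socle degree of $A$. For $j\ge0$ and $k\ge1$, define the \emph{non-Lefschetz locus}
\[
N_{j,k}(A)=\bigl\{[\ell]\in\PP(A_1)\ \big|\ \times\ell^k\colon A_j\to A_{j+k}\text{ is not injective}\bigr\}.
\]
For $0\le t\le n-1$, consider the statement
\begin{equation}\tag{$D_t$}
\dim N_{j,k}(A)\ge t\quad\Longrightarrow\quad 2j+k-1\ge s_{t+1}.
\end{equation}
The statement $(D_{n-1})$, for all $j$ and $k$, is the strong Lefschetz property. In general, $(D_t)$ says that a $t$-dimensional family of linear forms behaves no worse than the linear forms of a strong Lefschetz complete intersection in $t+1$ variables. The right hand side of the inequality cannot be increased (Examples \ref{ex:linear} and \ref{ex:secant}). Our main results are the following.

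\begin{introthm}\label{intro:bounds}
Let $A$ be any complete intersection as above.
\begin{enumerate}
\item If $\dim N_{j,k}(A)\ge1$, then $2j+k-1\ge s_2$.
\item If $\dim N_{j,k}(A)\ge2$ and $k\le2$, then $2j+k-1\ge s_3$.
\item If $\dim N_{j,1}(A)\ge3$, then $2j\ge s_3+1$.
\item If $\dim N_{0,k}(A)\ge t$, then $k-1\ge s_{t+1}$.
\end{enumerate}
\end{introthm}

Thus $(D_1)$ always holds, $(D_2)$ holds for $k\le2$, and $(D_t)$ holds for $j=0$. Part (3) gives $(D_3)$ with $k=1$ for complete intersections of quadrics or of cubics. For $n=2$, part (1) is the strong Lefschetz property in codimension two. For $n=3$, part (2) recovers the theorems of \cite{HMNW,Mar}. Parts (2) and (3) also give the following.

\begin{introcor}\label{intro:BMMN}
Suppose that $d_1=\cdots=d_n=d$. Then $\times\ell\colon A_{i-1}\to A_i$ is injective
\begin{enumerate}
\item for all $i\le(3d-2)/2$, if $[\ell]$ lies outside a closed set of dimension at most one;
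\item for all $i\le(3d-1)/2$, if $[\ell]$ lies outside a closed set of dimension at most two.
\end{enumerate}
\end{introcor}

For general $\ell$, part (2) is the main theorem of \cite{BMMN3}. Our proof is shorter, allows unequal degrees, and bounds the exceptional set independently of $n$.

The second theorem shows that statements like $(D_t)$ are forced by the Lefschetz conjecture, although the conjecture only mentions general linear forms.

\begin{introthm}\label{intro:segre}
Let $0\le c\le n-1$, and put $\kappa=c(d_n+n-2)$. There is an Artinian complete intersection $B$ in $n(c+1)$ variables, of socle degree $s+\kappa$, such that for all $j$ and $k$
\[
\dim N_{j,k}(A)\ge n-1-c\quad\Longrightarrow\quad N_{j+\kappa,k}(B)=\PP(B_1).
\]
\end{introthm}

\begin{introcor}\label{intro:equiv}
The following are equivalent:
\begin{enumerate}
\item every Artinian complete intersection over $\kk$ has the strong Lefschetz property;
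\item for every such algebra $A$, if $N_{j,k}(A)$ is nonempty of codimension $c$, then
\[
2j+k-1\ge s-c(d_n+n-2).
\]
\end{enumerate}
The same holds with the weak Lefschetz property in (1) and with $k=1$ in (2).
\end{introcor}

If all $d_i$ equal $d$ and $t=n-1-c$, the inequality in (2) reads
\[
2j+k-1\ge s_{t+1}-c(n-1).
\]
This is $(D_t)$ up to a term that does not depend on $d$. So a counterexample to the conjecture need not be sought among general linear forms. Any family of special ones that violates $(D_t)$ by more than $c(n-1)$ produces a counterexample.

We neither prove nor disprove the Lefschetz conjecture. Theorem \ref{intro:bounds} establishes the first cases of the bound that it predicts, and gives no new complete intersection with the strong Lefschetz property.

The proof of Theorem \ref{intro:bounds} differentiates a syzygy along the family of linear forms, and then uses the Koszul complex in low degrees. Differentiation along the family is the idea behind the Grauert-M\"ulich theorem, on which \cite{HMNW} rests, and behind the socle lemma of \cite{HU}. It was applied to complete intersections in \cite{AR,BF,BFP}. In particular, part (4) for quadrics is the bound on loci of nilpotent linear forms used in \cite{BF,BFP}, and we follow the same tangent space argument. The $2\times2$ minors of a pair of low degree syzygies also appear in \cite{BMMN3}. The proof of Theorem \ref{intro:segre} places copies of $A$ on the fibers of a Segre variety, so that every hyperplane meets some fiber in a special way.

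This paper is organized as follows. In Section \ref{sec:pre} we collect standard facts and introduce the generic linear form of a family. In Section \ref{sec:bounds} we prove Theorem \ref{intro:bounds} (Theorems \ref{thm:curve} and \ref{thm:surface}, and Proposition \ref{prop:fixed}) and Corollary \ref{intro:BMMN}, and we give examples of equality. In Section \ref{sec:segre} we prove Theorem \ref{intro:segre} and Corollary \ref{intro:equiv}. In Section \ref{sec:conclude} we state some open problems.

\section{Preliminaries}\label{sec:pre}

\subsection{Non-Lefschetz Loci and Higher Hessians}

The algebra $A$ is Gorenstein, so multiplication gives perfect pairings $A_i\times A_{s-i}\to A_s\cong\kk$. The transpose of $\times\ell^k\colon A_j\to A_{j+k}$ is $\times\ell^k\colon A_{s-j-k}\to A_{s-j}$. Hence
\begin{equation}\label{eq:dual}
\times\ell^k\text{ is not injective on }A_j\quad\Longleftrightarrow\quad (A/\ell^kA)_{s-j}\ne0 .
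\end{equation}
The set $N_{j,k}(A)$ is closed, being defined by minors. The algebra has the \emph{strong Lefschetz property} if $N_{j,k}(A)\ne\PP(A_1)$ whenever $2j+k\le s$. It has the \emph{weak Lefschetz property} if this holds for $k=1$. The following fact relates these loci to the setting of \cite{MMMSW}. It is not needed in the proofs.

\begin{fact}[{\cite{MW}; see also \cite[Section 3]{MMMSW}}]
Let $F$ be the Macaulay dual generator of $A$, and let $2j<s$. Then $N_{j,s-2j}(A)$ is the zero set of $\det\Hess_j(F)$.
\end{fact}

The loci $N_{j,k}(A)$ with $k<s-2j$ are thus closed subsets of the zero set of the $j^{th}$ Hessian determinant.

\subsection{Regular Sequences and Koszul Complexes}

Let $P$ be a standard graded polynomial ring over an infinite field. For a homogeneous ideal $J\subset P$, let $J_{\le e}$ denote the ideal generated by its forms of degree at most $e$.

\begin{lemma}\label{lem:regular}
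Let $m_1,\ldots,m_r$ be positive integers, and let $J$ be a proper homogeneous ideal such that $J_{\le m_i}$ has height at least $i$ for each $i$. Then $J$ contains a regular sequence of forms of degrees $m_1,\ldots,m_r$.
\end{lemma}

\begin{proof}
Suppose that the first $i-1$ forms have been chosen, and let $\mathfrak p$ be an associated prime of the ideal they generate. It has height $i-1$, so some variable lies outside $\mathfrak p$. If $J_{m_i}\subset\mathfrak p$, then multiplying by powers of this variable shows that $J_{\le m_i}\subset\mathfrak p$, which is impossible. Since the field is infinite, some element of $J_{m_i}$ avoids all these primes.
\end{proof}

Given forms $g_1,\ldots,g_n\in P$ of degrees $d_1\le\cdots\le d_n$, their Koszul complex $\Kos$ is the exterior algebra over $P$ on symbols $e_1,\ldots,e_n$. We grade it by $\deg e_i=d_i$. Its differential $\delta$ is the degree preserving antiderivation with $\delta e_i=g_i$. The module $\Kos_r$ vanishes in degrees below $d_1+\cdots+d_r$.

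\begin{fact}[{\cite[Theorem 1.6.17]{BH}}]\label{fact:koszul}
If $(g_1,\ldots,g_n)$ is a proper ideal of height $h$, then $H_r(\Kos)=0$ for $r>n-h$.
\end{fact}

In particular, if $r>n-h$, then
\begin{equation}\label{eq:lowcycle}
\text{every cycle in $\Kos_r$ of degree less than $d_1+\cdots+d_{r+1}$ is zero.}
\end{equation}

\subsection{The Generic Linear Form of a Family}\label{sub:generic}

Let $Y\subset\PP(R_1)$ be an irreducible subvariety of dimension $t\ge1$, with function field $K$. After permuting the variables, its generic point is
\[
\ell=x_1+u_2x_2+\cdots+u_nx_n\in R_K=R\otimes_\kk K,
\]
where $u_2,\ldots,u_{t+1}$ is a transcendence basis of $K$ over $\kk$. For $1\le p\le t$, let $\partial_p$ be the derivation $\partial/\partial u_{p+1}$ of $K$, and put $\ell_p=\partial_p\ell$. The forms $\ell,\ell_1,\ldots,\ell_t$ are linearly independent over $K$, as one sees from the coefficients of $x_1,\ldots,x_{t+1}$.

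From now on, $\Kos$ is the Koszul complex of $f_1,\ldots,f_n$ over $R_K$. Each $\partial_p$ acts coefficientwise on $R_K$ and on $\Kos$. It preserves degrees and commutes with $\delta$. A bar denotes reduction modulo $\ell$. Thus $\bar R=R_K/(\ell)$ is a polynomial ring in $n-1$ variables, in which $\bar f_1,\ldots,\bar f_n$ generate an ideal of height $n-1$. By Fact \ref{fact:koszul}, assertion \eqref{eq:lowcycle} applies to $\Kos_r$ for $r\ge1$, and to $\bar\Kos_r$ for $r\ge2$.

Suppose that $Y\subset N_{j,k}(A)$. Then $\times\ell^k$ is not injective on $A_j\otimes K$. So there are a form $v\in R_K$ of degree $j$ and an element $a\in\Kos_1$ of degree $j+k$ with
\begin{equation}\label{eq:syz}
\delta a=\ell^kv,\qquad v\notin IR_K .
\end{equation}

For surfaces we will use Bertini's theorem in the following form.

\begin{fact}[{\cite[Th\'eor\`eme 6.3]{J}}]\label{fact:bertini}
The generic hyperplane section of an irreducible quasi-affine variety of dimension at least two over $\kk$ is geometrically irreducible.
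\end{fact}

\section{Curves and Surfaces of Linear Forms}\label{sec:bounds}

\subsection{Curves}

\begin{theorem}\label{thm:curve}
If $\dim N_{j,k}(A)\ge1$, then $2j+k-1\ge s_2$.
\end{theorem}

\begin{proof}
Choose a curve $Y\subset N_{j,k}(A)$, take $v$ and $a$ as in \eqref{eq:syz}, and write $\partial=\partial_1$. Suppose that $2j+k-1<s_2$, that is, $2j+k+1<d_1+d_2$.

Put $g=\ell^kv$ and $w=k\ell_1v+\ell\,\partial v$. Then $\delta(\partial a)=\partial g=\ell^{k-1}w$. It follows that $wa-\ell v\,\partial a$ is a cycle in $\Kos_1$. Its degree is $2j+k+1$, so it is zero by \eqref{eq:lowcycle}. Multiplying by $\ell^{k-1}$, we get
\[
(\partial g)\,a=g\,\partial a .
\]
Write $g=\ell^mg_0$ and $a=\ell^ra_0$, where $\bar g_0\ne0$ and $\bar a_0\ne0$. Substituting, and comparing the terms of lowest order in $\ell$, gives
\[
(m-r)\,\bar\ell_1\,\bar g_0\,\bar a_0=0 .
\]
Since $\bar R$ is a domain of characteristic zero and $\bar\ell_1\neq0$, we have $r=m\ge k$. Then $v=\delta(a/\ell^k)$ lies in $IR_K$, which contradicts \eqref{eq:syz}.
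\end{proof}

\subsection{Surfaces}

Assume now that $t\ge2$. For $1\le p,q\le t$, define the derivation
\[
D_{pq}=\ell_q\partial_p-\ell_p\partial_q
\]
of $R_K$. It raises degrees by one and kills $\ell,x_1,\ldots,x_n$. Hence it acts on $\bar R$ and on $\bar\Kos$, and it takes cycles to cycles. Geometrically, it moves the hyperplane $\ell=0$ within the family while keeping the point $x$ on it. The next lemma says that a syzygy whose direction is unchanged by these motions is a Koszul syzygy.

\begin{lemma}\label{lem:descent}
Let $t\ge2$, and let $z\in\bar\Kos_1$ be a cycle such that $z\wedge D_{1q}z=0$ for $2\le q\le t$. Then $z$ is a boundary.
\end{lemma}

\begin{proof}
We may assume that $z=\sum z_ie_i$ is nonzero. Let $E$ be the fraction field of $\bar R$.

We first note that $R\to\bar R$ is injective. Indeed, irreducible polynomials over $\kk$ remain irreducible over $K$, and $\ell$ is not proportional to a form defined over $\kk$. So $E$ contains $\kk(x)=\kk(x_1,\ldots,x_n)$, and its transcendence degree over $\kk(x)$ is $t+(n-1)-n=t-1$. In fact $E$ is the function field of the generic hyperplane section $x_1+u_2x_2+\cdots+u_nx_n=0$ of an affine chart of $Y$. By Fact \ref{fact:bertini}, the field $\kk(x)$ is algebraically closed in $E$.

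For $2\le q,q'\le t$, the element $D_{1q}u_{q'+1}$ equals $-\bar\ell_1$ if $q=q'$, and is zero otherwise. So the $t-1$ derivations $D_{1q}$ form a basis of the $\kk(x)$-derivations of $E$. An element killed by all of them is algebraic over $\kk(x)$, and therefore lies in $\kk(x)$.

By hypothesis, all the $D_{1q}$ kill the ratios of the entries of $z$. We can therefore write
\[
z=\lambda\,\bar b,\qquad b=\sum b_ie_i,
\]
where $\lambda\in E$ is nonzero and $b_1,\ldots,b_n\in R$ have no common factor. Since $z$ is a cycle and $R\to\bar R$ is injective, $\sum b_if_i=0$. As $f_1,\ldots,f_n$ is a regular sequence, $b$ is a boundary. It remains to show that $\lambda\in\bar R$. Since $\bar R$ is a unique factorization domain, it is enough to show that $\bar b_1,\ldots,\bar b_n$ have no common factor.

The zero set of $b_1,\ldots,b_n$ in affine $n$-space has codimension at least two. If the $\bar b_i$ had a common factor, the hyperplane $\ell=0$ would contain a component of this set of codimension exactly two. That component is defined over $\kk$, because $\kk$ is algebraically closed. The linear forms vanishing on it make up a $\kk$-rational subspace of dimension at most two. So $Y$ would be contained in a line, contrary to $t\ge2$.
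\end{proof}

\begin{theorem}\label{thm:surface}
If $\dim N_{j,k}(A)\ge2$ and $k\le2$, then $2j+k-1\ge s_3$. If $\dim N_{j,1}(A)\ge3$, then $2j\ge s_3+1$.
\end{theorem}

\begin{proof}
For the first assertion, choose a surface $Y\subset N_{j,k}(A)$ and take $v$ and $a$ as in \eqref{eq:syz}. Lowering $k$ only strengthens the conclusion, so we may assume that $\ell^{k-1}v\notin IR_K$. The element $\bar a$ is a cycle. It is not a boundary, since $a=\delta b+\ell a'$ would give $\ell^{k-1}v=\delta a'\in IR_K$. By Lemma \ref{lem:descent},
\begin{equation}\label{eq:wedge}
\bar a\wedge D_{12}\bar a\ne0 .
\end{equation}

If $k=1$, then \eqref{eq:wedge} is a cycle in $\bar\Kos_2$ of degree $2j+3$. By \eqref{eq:lowcycle} we have $2j+3\ge d_1+d_2+d_3$, that is, $2j\ge s_3$.

If $k=2$, then $\delta(\partial_pa)=\partial_p(\ell^2v)$ is divisible by $\ell$, so each $\overline{\partial_pa}$ is a cycle. By \eqref{eq:wedge}, one of the two cycles $\bar a\wedge\overline{\partial_pa}$ is nonzero. It has degree $2j+4$. Hence $2j+4\ge d_1+d_2+d_3$, that is, $2j+1\ge s_3$.

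For the second assertion, choose $Y\subset N_{j,1}(A)$ of dimension three, and take $v$ and $a$ as in \eqref{eq:syz}. As before, $\bar a$ is a cycle and not a boundary. By the first assertion we only have to exclude the case $2j=s_3$. In that case the cycles $\bar a\wedge D_{pq}\bar a$ have degree $d_1+d_2+d_3$. Since $H_2(\bar\Kos)=0$, we can write
\[
\bar a\wedge D_{pq}\bar a=\delta\omega_{pq}\qquad(1\le p<q\le3),
\]
where $\omega_{pq}\in\bar\Kos_3$ has degree $d_1+d_2+d_3$. This is the least degree occurring in $\bar\Kos_3$, so $\omega_{pq}$ has coefficients in $K$. The identity
\[
\ell_3D_{12}-\ell_2D_{13}+\ell_1D_{23}=0
\]
shows that $\bar\ell_3\omega_{12}-\bar\ell_2\omega_{13}+\bar\ell_1\omega_{23}$ is a cycle in $\bar\Kos_3$. Its degree is $d_1+d_2+d_3+1$, which is less than $d_1+d_2+d_3+d_4$. So it vanishes by \eqref{eq:lowcycle}. The forms $\bar\ell_1,\bar\ell_2,\bar\ell_3$ are linearly independent over $K$, and therefore all $\omega_{pq}$ are zero. Lemma \ref{lem:descent} now says that $\bar a$ is a boundary, a contradiction.
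\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:BMMN}]
Put $j=i-1$ and note that $s_3=3d-3$. If $i\le(3d-2)/2$, then $2j<s_3$, so $\dim N_{j,1}(A)\le1$ by Theorem \ref{thm:surface}. If $i\le(3d-1)/2$, then $2j\le s_3$, so $\dim N_{j,1}(A)\le2$. In each case, take the union of these loci over $j$. For $n\le2$ the dimension bounds are automatic.
\end{proof}

\subsection{Families with a Fixed Kernel Element}

Taking $v=1$ in the next statement gives part (4) of Theorem \ref{intro:bounds}.

\begin{proposition}\label{prop:fixed}
Let $0\ne v\in A_j$. If the set of $[\ell]\in\PP(A_1)$ with $\ell^kv=0$ has dimension at least $t\ge0$, then $j+k-1\ge s_{t+1}$.
\end{proposition}

\begin{proof}
Let $\ell$ be the generic point of an irreducible $t$-dimensional subvariety of this set. If $t=0$, take $K=\kk$. We may assume that $k$ is minimal, so that $g=\ell^{k-1}v$ is nonzero in $A\otimes K$. Since $\partial_pv=0$, differentiating $\ell^kv=0$ gives $\ell_pg=0$ for $1\le p\le t$. By Gorenstein duality, some element of degree $s-(j+k-1)$ does not annihilate $g$. Hence the algebra
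\[
C=R_K/(f_1,\ldots,f_n,\ell,\ell_1,\ldots,\ell_t)
\]
is nonzero in degree $s-(j+k-1)$.

The ring $P=R_K/(\ell,\ell_1,\ldots,\ell_t)$ is a polynomial ring in $n-t-1$ variables. For $1\le i\le n-t-1$, the forms $f_1,\ldots,f_{t+1+i}$ generate an ideal of height at least $i$ in $P$, because adding the remaining $n-t-1-i$ forms gives an Artinian quotient. By Lemma \ref{lem:regular}, $C$ is a quotient of an Artinian complete intersection with generators of degrees $d_{t+2},\ldots,d_n$. So $C$ vanishes in degrees above $s-s_{t+1}$, and the inequality follows.
\end{proof}

\subsection{Examples of Equality}

\begin{example}\label{ex:linear}
Let $A=A'\otimes A''$, where $A'$ is a complete intersection in $t+1$ variables with generators of degrees $d_1,\ldots,d_{t+1}$. Let $h$ be the Hilbert function of $A'$, and suppose that $2j+k-1=s_{t+1}$. By symmetry, $h_{j+k}=h_{j-1}$. So if $h_j>h_{j-1}$, then $N_{j,k}(A)$ contains the $t$-dimensional linear space $\PP(A'_1)$, and equality holds in $(D_t)$.

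The condition $h_j>h_{j-1}$ holds for $t=1$ and all $j\le d_1-1$. It also holds for $t=2$ and all $j\le s_3/2$ when $d_1=d_2=d_3$. Together with the case $j=0$, this shows that parts (1), (2) and (4) of Theorem \ref{intro:bounds} are sharp.
\end{example}

Equality also occurs along families that are not linear. The next example uses the symmetric power of a self-map of $\PP^1$, a standard construction in complex dynamics \cite{U}.

\begin{example}\label{ex:secant}
Regard $R$ as the ring of polynomial functions on the space of binary forms $\xi$ of degree $n-1$. A point $p\in\PP^1$ gives a linear form $\ell_p\colon\xi\mapsto\xi(p)$, defined up to a scalar. The points $[\ell_p]$ trace out a rational normal curve $\Gamma\subset\PP(R_1)$.

Fix coprime binary forms $g_0,g_1$ of degree $d\ge2$, and define $f_1,\ldots,f_n\in R_d$ by
\[
f_y(\xi):=\Res(\xi,\,y_0g_0+y_1g_1)=\sum_{i=1}^nf_i(\xi)\,y_0^{n-i}y_1^{i-1}.
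\]
Each root of a nonzero $\xi$ is a root of exactly one member of the pencil spanned by $g_0$ and $g_1$. So $f_y(\xi)\ne0$ for general $y$, and $f_1,\ldots,f_n$ is a regular sequence. Up to a scalar, $f_y$ is the product of the $\ell_p$ over the roots $p$ of $y_0g_0+y_1g_1$.

Let $2r\le n$, and choose points $p_1,\ldots,p_r$ that are roots of distinct members $y^{1},\ldots,y^{r}$ of the pencil. Write $f_{y^i}=\ell_{p_i}w_i$. By the Vandermonde determinant, the $f_{y^i}$ extend to a regular sequence $f_{y^1},\ldots,f_{y^n}$ generating $I$. Cancelling one nonzerodivisor $w_i$ at a time gives
\[
I:(w_1\cdots w_r)=(\ell_{p_1},\ldots,\ell_{p_r},f_{y^{r+1}},\ldots,f_{y^n}).
\]
Thus $w_1\cdots w_r$ is a nonzero element of $A_{r(d-1)}$ that is killed by the span of $\ell_{p_1},\ldots,\ell_{p_r}$. Hence the closed set $N_{r(d-1),1}(A)$ contains the $r^{th}$ secant variety of $\Gamma$, which has dimension $2r-1$. Since $2r(d-1)=s_{2r}$, this gives equality in $(D_{2r-1})$.
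\end{example}

\section{From Special to General Linear Forms}\label{sec:segre}

Fix $0\le c\le n-1$. Let $T$ be the polynomial ring in the entries of a generic $(c+1)\times n$ matrix $Z=(z_{mi})$, whose rows we denote by $z_0,\ldots,z_c$. Each nonzero $y=(y_0,\ldots,y_c)\in\kk^{c+1}$ defines a graded surjection
\[
\pi_y\colon T\to R,\qquad z_{mi}\mapsto y_mx_i .
\]
This is the restriction to the fiber over $[y]$ of the Segre variety $\PP^c\times\PP^{n-1}$.

\begin{proposition}\label{prop:B}
There is an Artinian complete intersection $B=T/Q$, of socle degree $s+c(d_n+n-2)$, such that $\pi_y(Q)\subset I$ for every $y\ne0$. Its generators have degree $2$ repeated $c(n-1)$ times, degrees $d_1,\ldots,d_{n-1}$, and degree $d_n$ repeated $c+1$ times.
\end{proposition}

\begin{proof}
For $0\le i\le n$, let $J^i\subset T$ be generated by the $2\times2$ minors of $Z$ and by the forms $f_1(z_m),\ldots,f_i(z_m)$ for $0\le m\le c$. The map $\pi_y$ kills the minors and takes $f_i(z_m)$ to $y_m^{d_i}f_i$. So $\pi_y(J^n)\subset I$.

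For $i<n$, the zero set of $J^i$ is the cone over $\PP^c\times V(f_1,\ldots,f_i)$, which has dimension $c+n-i$. Therefore $J^i$ has height
\[
n(c+1)-(c+n-i)=c(n-1)+i .
\]
The zero set of $J^n$ is the origin, so $J^n$ has height $n(c+1)$. The ideal $J^0$ is generated in degree $2$, and $J^i$ is generated in degrees at most $d_i$ for $i\ge1$. By Lemma \ref{lem:regular}, $J^n$ contains a regular sequence of the stated degrees, and we let $Q$ be the ideal it generates.

This sequence has $c(n-1)+(n-1)+(c+1)=n(c+1)$ members, so $B$ is Artinian. Its socle degree is $c(n-1)+s+c(d_n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:segre}]
Let $B$ be as in Proposition \ref{prop:B}, and assume that $\dim N_{j,k}(A)\ge n-1-c$. In particular $A_j\ne0$.

Let $L\in T_1$ be any nonzero linear form. The map $y\mapsto\pi_y(L)$ from $\kk^{c+1}$ to $R_1$ is linear. If it has a nonzero kernel, choose $y\ne0$ in the kernel. Otherwise its image defines a $c$-dimensional linear subspace of $\PP(R_1)=\PP^{n-1}$. This subspace meets $N_{j,k}(A)$ for dimension reasons, and we choose $y$ mapping to a point of the intersection. In both cases, $\ell=\pi_y(L)$ is a linear form whose $k^{th}$ power is not injective on $A_j$.

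By \eqref{eq:dual}, we have $(A/\ell^kA)_{s-j}\ne0$. The map $\pi_y$ induces a graded surjection $B/L^kB\to A/\ell^kA$, so $(B/L^kB)_{s-j}\ne0$. Now apply \eqref{eq:dual} to $B$, whose socle degree is $s+\kappa$. It shows that $L^k$ is not injective on $B_{j+\kappa}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:equiv}]
Assume (1), and let $N_{j,k}(A)$ be nonempty of codimension $c$. By Theorem \ref{intro:segre}, we have $N_{j+\kappa,k}(B)=\PP(B_1)$. Since $B$ has the strong Lefschetz property,
\[
2(j+\kappa)+k>s+\kappa .
\]
This is the inequality in (2). If $k=1$, only the weak Lefschetz property of $B$ is used. Conversely, the case $c=0$ of (2) is the strong Lefschetz property, and its restriction to $k=1$ is the weak one.
\end{proof}

\begin{remark}
Theorem \ref{intro:segre} holds over an algebraically closed field of any characteristic. Theorem \ref{intro:bounds} does not. In characteristic $p$, every linear form of $\kk[x_1,x_2]/(x_1^p,x_2^p)$ has vanishing $p^{th}$ power, although $p-1<s_2$.
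\end{remark}

\section{Concluding Remarks and Open Questions}\label{sec:conclude}

We know no complete intersection in characteristic zero that violates $(D_t)$.

\begin{problem}
Prove or disprove $(D_2)$ for $k\ge3$, and $(D_3)$ for $k=1$.
\end{problem}

The first of these statements contains the strong Lefschetz property in codimension three, and the second contains the weak Lefschetz property in codimension four. Both make sense in any number of variables, which leaves more room for a counterexample. By Corollary \ref{intro:equiv}, a sufficiently large violation of either one would disprove the Lefschetz conjecture.

For generators of equal degree, the gap between Corollary \ref{intro:equiv} and $(D_t)$ comes entirely from the $c(n-1)$ quadrics in Proposition \ref{prop:B}. They are needed because the Segre variety is in general not a complete intersection.

\begin{problem}
Does the Lefschetz conjecture imply $(D_t)$ exactly, for all $t$ and all degrees?
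\end{problem}

Finally, a real complete intersection with the Hodge-Riemann property of \cite{MMMSW} satisfies $(D_{n-1})$. It is natural to ask whether positivity also controls the smaller strata.

\begin{problem}
Does the complexification of a real complete intersection with the Hodge-Riemann property satisfy $(D_t)$ for every $t$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AR}
Alzati, A., Re, R.,
\emph{Complete intersections of quadrics and the weak Lefschetz property},
Collect. Math. 70 (2019), 283--294.

\bibitem{BMMN1}
Boij, M., Migliore, J., Mir\'o-Roig, R.M., Nagel, U.,
\emph{The non-Lefschetz locus},
J. Algebra 505 (2018), 288--320.

\bibitem{BMMN2}
Boij, M., Migliore, J., Mir\'o-Roig, R.M., Nagel, U.,
\emph{On the weak Lefschetz property for height four equigenerated complete intersections},
Trans. Amer. Math. Soc. Ser. B 10 (2023), 1254--1286.

\bibitem{BMMN3}
Boij, M., Migliore, J., Mir\'o-Roig, R.M., Nagel, U.,
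\emph{Lefschetz properties of complete intersections and maximal variation of hyperplane sections},
arXiv:2610.25521 (2026).

\bibitem{BF}
Bricalli, D., Favale, F.F.,
\emph{Lefschetz properties for jacobian rings of cubic fourfolds and other Artinian algebras},
arXiv:2204.09361 (2022).

\bibitem{BFP}
Bricalli, D., Favale, F.F., Pirola, G.P.,
\emph{A theorem of Gordan and Noether via Gorenstein rings},
Selecta Math. (N.S.) 29 (2023).

\bibitem{BH}
Bruns, W., Herzog, J.,
\emph{Cohen-Macaulay Rings},
Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem{HMNW}
Harima, T., Migliore, J., Nagel, U., Watanabe, J.,
\emph{The weak and strong Lefschetz properties for Artinian $K$-algebras},
J. Algebra 262 (2003), 99--126.

\bibitem{HU}
Huneke, C., Ulrich, B.,
\emph{General hyperplane sections of algebraic varieties},
J. Algebraic Geom. 2 (1993), 487--505.

\bibitem{I}
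Iarrobino, A.,
\emph{Associated graded algebra of a Gorenstein Artin algebra},
Mem. Amer. Math. Soc. 107 (1994), no. 514.

\bibitem{J}
Jouanolou, J.-P.,
\emph{Th\'eor\`emes de Bertini et applications},
Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem{MMMSW}
Macias Marques, P., McDaniel, C., Seceleanu, A., Watanabe, J.,
\emph{Higher Lorentzian polynomials, higher Hessians, and the Hodge-Riemann relations for graded oriented Artinian Gorenstein algebras in codimension two},
arXiv:2208.05653; corrigendum, arXiv:2602.09976.

\bibitem{MW}
Maeno, T., Watanabe, J.,
\emph{Lefschetz elements of Artinian Gorenstein algebras and Hessians of homogeneous polynomials},
Illinois J. Math. 53 (2009), no. 2.

\bibitem{Mar}
Marangone, E.,
\emph{The non-Lefschetz locus of conics},
arXiv:2404.16238 (2024).

\bibitem{RRR}
Reid, L., Roberts, L.G., Roitman, M.,
\emph{On complete intersections and their Hilbert functions},
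Canad. Math. Bull. 34 (1991), 525--535.

\bibitem{S}
Stanley, R.P.,
\emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property},
SIAM J. Algebraic Discrete Methods 1 (1980), 168--184.

\bibitem{U}
Ueda, T.,
\emph{Critical orbits of holomorphic maps on projective spaces},
J. Geom. Anal. 8 (1998), 319--334.

\bibitem{W}
Watanabe, J.,
\emph{The Dilworth number of Artinian rings and finite posets with rank function},
in: Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. 11 (1987), 303--312.

\end{thebibliography}

\end{document}
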